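\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Linear-Query Deterministic $(1/4-\eps)$-Approximation for Non-monotone Submodular Maximization under a Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Zhang recently showed that a non-negative submodular function can be maximized under a knapsack constraint to within a factor $1/4-\eps$ by a deterministic algorithm making $O(n\log^2(1/\eps)/\eps^2)$ queries.
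Their proof combines two algorithms: a threshold twin greedy and, for optima in which one element takes almost the whole budget, a bicriteria algorithm built on unconstrained submodular maximization.
We give a short proof that needs only the first.
The new step is to make room for an expensive element by trimming a greedy set, which amounts to a \emph{linear} knapsack problem on marginal gains that have already been computed.
The analysis consists of two short lemmas, and the query bound improves to $O(n\log(1/\eps)/\eps^2)$.
\end{abstract}

\noindent\textbf{Keywords}\enskip Submodular maximization, knapsack constraint, query complexity, twin greedy

\section{Introduction}
\label{sec:intro}

Many selection tasks, such as choosing seeds in a network~\cite{KKT03} or summarizing documents~\cite{LB11}, have an objective with diminishing returns and a limited budget.
Their common abstraction is \emph{submodular maximization under a knapsack constraint (SMK)}.
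The input is a set $V$ of $n$ elements with positive costs, a budget $B$, and a value oracle for a non-negative submodular function $f$ on $V$.
One seeks a set of cost at most $B$ on which $f$ is as large as possible.

With polynomially many queries, the ratio $1-1/e$ is attainable for monotone $f$~\cite{Svi04}, and $0.401$ is attainable in general~\cite{BF24}.
On large inputs one would like the number of queries to be linear in $n$.
For monotone $f$, Li et al.~\cite{LFKK22} obtained the ratio $1/2-\eps$ under this restriction.

For non-monotone $f$, the ratio $1/4-\eps$ was reached with randomization by Han et al.~\cite{Han21}, using nearly linearly many queries, and then by Pham et al.~\cite{PTHT23}, using linearly many.
Sun et al.~\cite{SZZZ22} obtained $1/4$ deterministically, but with $O(n^4)$ queries.
The deterministic linear-query ratio rose from $1/6-\eps$~\cite{PTHT23} to $1/5-\eps$~\cite{Pham25}, and finally to $1/4-\eps$ in the work of Liu and Zhang~\cite{LZ26}.

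The proof in~\cite{LZ26}, the only one of this result that we know, depends on the most expensive element $r$ of an optimal solution.
If $c(r)\le(1-\eps)B$, it runs a threshold twin greedy, whose analysis takes five lemmas and a case distinction on which of the two greedy sets fill up.
If $c(r)$ is larger, it switches to a second algorithm.
That algorithm rests on a new bicriteria theorem, which in turn uses the deterministic algorithm of Buchbinder and Feldman~\cite{BF18} for unconstrained submodular maximization.
This raises a question:
\begin{center}
\emph{Is twin greedy alone enough, whatever the cost of $r$?}
\end{center}

\subsection{Our Contributions}

We show that it is, after a small change to its final augmentation step.
This proves the main theorem of~\cite{LZ26} with one logarithmic factor fewer; see Table~\ref{tab:comparison}.

\begin{table}[t]
\centering
\caption{Linear-query algorithms for non-monotone SMK.}
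\label{tab:comparison}
\begin{tabular}{lccc}
\hline
Reference & Type & Ratio & Queries\\
\hline
Pham et al.~\cite{PTHT23} & Randomized & $1/4-\eps$ & $O(n\log(1/\eps)/\eps)$\\
Pham et al.~\cite{PTHT23} & Deterministic & $1/6-\eps$ & $O(n\log(1/\eps)/\eps)$\\
Pham~\cite{Pham25} & Deterministic & $1/5-\eps$ & $O(n\log(1/\eps)/\eps)$\\
Liu and Zhang~\cite{LZ26} & Deterministic & $1/4-\eps$ & $O(n\log^2(1/\eps)/\eps^2)$\\
\textbf{Theorem~\ref{thm:main}} & Deterministic & $1/4-\eps$ & $O(n\log(1/\eps)/\eps^2)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}
\label{thm:main}
For every $\eps\in(0,1/4)$, non-monotone SMK has a deterministic polynomial-time $(1/4-\eps)$-approximation algorithm that makes $O(n\log(1/\eps)/\eps^2)$ value queries.
\end{theorem}

The idea is as follows.
Let $O'$ be the optimal solution without $r$, let $Z$ be one of the two greedy sets, and let $w(u)$ be the marginal gain of $u$ when it entered $Z$.
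To obtain the ratio $1/4$, the twin greedy analysis must bound $f(Z+r)+w(O'\cap Z)$ by the values of two candidate solutions.
The difficulty when $r$ is very expensive is that $Z+r$ is infeasible.
So let $P$ be the $w$-heaviest subset of $Z$ that fits together with $r$.
The set $O'\cap Z$ is one such subset, so $w(P)\ge w(O'\cap Z)$.
Trimming $Z$ to $P$ loses at most $w(Z)-w(P)$, and hence
\[
f(Z+r)+w(O'\cap Z)\le f(P+r)+w(Z)\le f(P+r)+f(Z).
\]
Both sets on the right are feasible, and finding $P$ takes no queries.
This inequality replaces the whole bicriteria part of~\cite{LZ26}.
(Their bicriteria theorem is of independent interest, and we neither use nor reprove it.)
We also treat full and non-full greedy sets by the same two inequalities, which removes that case distinction.

The rest of the algorithm comes from earlier work.
Growing two disjoint sets at once is due to Amanatidis, Kleer and Sch\"afer~\cite{AKS19} and Han et al.~\cite{HCCW20}, and our charging argument is a condensed form of those in~\cite{HCCW20,SZZZ22,Pham25,LZ26}.
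Decreasing thresholds come from~\cite{BV14}, and augmentation by a single element from~\cite{YZA20,FNS23}.
Guessing $B-c(r)$, restricting the ground set accordingly, and freezing a set when it would overflow are taken from Liu and Zhang~\cite{LZ26}.
Using insertion gains as weights is standard in streaming algorithms~\cite{CK15,CGQ15}.
To our knowledge, the use of trimming to handle an expensive optimal element is new.

\subsection{Paper Organization}

Section~\ref{sec:pre} fixes notation and states two subroutines.
Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main}.
For completeness, Section~\ref{sec:estimate} proves the known fact that the optimal value can be estimated with $O(n)$ queries.
Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}
\label{sec:pre}

We write $S+e=S\cup\{e\}$, $S-e=S\setminus\{e\}$ and $f(e\mid S)=f(S+e)-f(S)$.
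The function $f:2^V\to\mathbb R_{\ge0}$ is \emph{submodular}: $f(e\mid S)\ge f(e\mid T)$ whenever $S\subseteq T$ and $e\notin T$, or equivalently $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$.
We assume neither monotonicity nor $f(\varnothing)=0$.
Costs and weights of sets are sums over their elements.

We scale the costs so that $B=1$ and discard elements of cost more than $1$.
Thus $0<c(e)\le1$ for all $e$, and $S$ is \emph{feasible} if $c(S)\le1$.
Let $O$ be an optimal solution and $\OPT=f(O)$.

We use two subroutines.
The first estimates $\OPT$.
It is due to Pham et al.~\cite{PTHT23}, with $19$ in place of $24$, and is proved in Section~\ref{sec:estimate}.

\begin{lemma}
\label{lem:estimate}
A number $\Gamma$ with $\Gamma\le\OPT\le24\Gamma$ can be computed deterministically with $O(n)$ queries.
\end{lemma}

The second is the classical approximation scheme for the linear knapsack problem.
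It never queries $f$ and serves only to keep the running time polynomial; exhaustive search would give the same query bound.

\begin{lemma}[\cite{IK75}]
\label{lem:knap}
Given a set $Z$ with positive costs $c$ and non-negative weights $w$, a capacity $C\ge0$ and $\eps\in(0,1)$, a deterministic algorithm $\mathrm{Knap}(Z,w,C)$ returns $P\subseteq Z$ with $c(P)\le C$ such that $w(P)\ge(1-\eps)w(T)$ for every $T\subseteq Z$ with $c(T)\le C$.
Its running time is polynomial in the input size and $1/\eps$.
\end{lemma}

Our algorithms grow two disjoint sets $X$ and $Y$ from $\varnothing$, one element at a time.
When $e$ is inserted into $Z\in\{X,Y\}$, it receives the \emph{weight} $w(e)=f(e\mid Z)$, which will always be non-negative.
Elements that are never inserted have weight $0$.
Thus $f(Z)=f(\varnothing)+w(Z)\ge w(Z)$.
We need two standard facts about such a pair.

\begin{observation}
\label{obs:weights}
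For $Z\in\{X,Y\}$ and every $A\subseteq V$, we have $f(Z\cup A)\le f(A)+w(Z\setminus A)$.
\end{observation}

\begin{proof}
Add the elements of $Z\setminus A$ to $A$ in the order in which they entered $Z$.
When $u$ is added, all its predecessors in $Z$ are present, so it gains at most $w(u)$.
\end{proof}

\begin{observation}
\label{obs:twin}
For every $R\subseteq O$,
\[
\OPT\le\sum_{Z\in\{X,Y\}}\Bigl(f(Z\cup R)+\sum_{e\in O\setminus(Z\cup R)}f(e\mid Z)\Bigr).
\]
\end{observation}

\begin{proof}
Since $(O\cup X)\cap(O\cup Y)=O$ and $f\ge0$, we have $f(O)\le f(O\cup X)+f(O\cup Y)$.
Now build $O\cup Z$ from $Z\cup R$ one element at a time; each new element $e$ gains at most $f(e\mid Z)$.
\end{proof}

\section{The Algorithm}
\label{sec:alg}

Fix $\eps\in(0,1/4]$ and take $\Gamma$ from Lemma~\ref{lem:estimate}.
If $\Gamma=0$, then $\OPT=0$ and we return $\varnothing$.
Otherwise we run Algorithm~\ref{alg:main}, which tries every \emph{cap} $\beta$ in
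\[
\mathcal B=\{1/2\}\cup\bigl\{\eps(1+\eps)^i : i=0,1,2,\dots,\ \eps(1+\eps)^i<1\bigr\}.
\]

For each cap there are two phases.
The greedy phase scans the elements of cost at most $1-\beta$ with a density threshold that falls in equal steps.
An element that passes the threshold goes to the open set where it gains most.
A set is closed for good as soon as an element that passes the threshold for it would push its cost above $\beta$.
The augmentation phase then tries every element $e\in V$ with each of the two sets, first trimming the set if $e$ does not fit.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Threshold Twin Greedy $+$ Trimming}
\label{alg:main}
\KwIn{$(V,f,c)$ with budget $1$, accuracy $\eps$, and $\Gamma>0$ with $\Gamma\le\OPT\le24\Gamma$.}
$K\gets\lfloor24/\eps\rfloor+1$.\;
\ForEach{$\beta\in\mathcal B$}{
  $V_\beta\gets\{e\in V:c(e)\le1-\beta\}$ and $\delta\gets\eps\Gamma/\beta$.\;
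  $X,Y\gets\varnothing$; both sets are \emph{open}.\;
  \For{$\tau=K\delta,(K-1)\delta,\dots,\delta$}{
    \ForEach{$e\in V_\beta\setminus(X\cup Y)$}{
      Close every open $Z\in\{X,Y\}$ with $f(e\mid Z)\ge\tau c(e)$ and $c(Z+e)>\beta$.\label{line:close}\;
      \If{some open $Z$ has $f(e\mid Z)\ge\tau c(e)$}{
        Choose an open $Z$ maximizing $f(e\mid Z)$; set $w(e)\gets f(e\mid Z)$ and $Z\gets Z+e$.\;
      }
    }
  }
  \ForEach{$Z\in\{X,Y\}$ and $e\in V$}{
    $P\gets Z$ if $c(Z)+c(e)\le1$, and $P\gets\mathrm{Knap}(Z,w,1-c(e))$ otherwise.\label{line:trim}\;
    Record $Z$ and $P+e$ as candidates.\;
  }
}
\Return the set $S^*$ of largest value among $\varnothing$ and all candidates.
\end{algorithm}

\subsection{The Analysis}

Line~\ref{line:close} ensures that $c(X),c(Y)\le\beta$ throughout, so all candidates are feasible.
Let $M=f(S^*)\le\OPT$.

Fix a cap $\beta$, and let $X$, $Y$ and $w$ be the final sets and weights for this cap.
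For $Z\in\{X,Y\}$, let $\tau_Z$ be the threshold at which $Z$ was closed, and put $\tau_Z=0$ if $Z$ was never closed.
The first lemma contains all we need about the greedy phase.

\begin{lemma}
\label{lem:greedy}
Each $Z\in\{X,Y\}$ has the following properties.
\begin{enumerate}
\item $w(T)+\tau_Z\,(\beta-c(T))\le M$ for every $T\subseteq Z$. In particular, $\tau_Z\beta\le M$.
\item $f(e\mid Z)\le w(e)+(\tau_Z+\delta)\,c(e)$ for every $e\in V_\beta\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Z$ was never closed, this says $w(T)\le M$, which holds because $w(T)\le w(Z)\le f(Z)$.
Otherwise let $z\in V_\beta$ be the element that closed $Z$.
As $c(Z)+c(z)\le\beta+(1-\beta)$, the set $Z+z$ is a candidate.
Both $z$ and the elements of $Z$ passed thresholds of at least $\tau_Z$, and $c(Z+z)>\beta$. Hence
\[
M\ge w(Z)+f(z\mid Z)\ge w(T)+\tau_Z\bigl(c(Z+z)-c(T)\bigr)\ge w(T)+\tau_Z\,(\beta-c(T)).
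\]

(2) By part (1), $\tau_Z\le M/\beta\le24\Gamma/\beta<K\delta$.
So there is a scan with threshold $\tau_Z+\delta$, and $Z$ is still open when it ends.
If $e$ has joined the other set by then, it did so while $Z$ was open, so its gain for $Z$ at that moment was at most $w(e)$.
If not, this scan examined and rejected $e$, so its gain for $Z$ at that moment was less than $(\tau_Z+\delta)c(e)$.
By submodularity, either bound also holds for the final $Z$, and both bounds are non-negative.
\end{proof}

The second lemma is the trimming inequality from the introduction.
Note that $Z+e$ need not be feasible.

\begin{lemma}
\label{lem:trim}
Let $Z\in\{X,Y\}$, $e\in V$ and $T\subseteq Z$ satisfy $c(T)+c(e)\le1$. Then
\[
f(Z+e)+w(T)\le(2+\eps)M.
\]
\end{lemma}

\begin{proof}
The set $P$ chosen for $Z$ and $e$ in Line~\ref{line:trim} satisfies $w(P)\ge(1-\eps)w(T)$, either because $P=Z$ or by Lemma~\ref{lem:knap}.
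Observation~\ref{obs:weights} with $A=P+e$ gives
\[
f(Z+e)\le f(P+e)+w(Z)-w(P)\le 2M-(1-\eps)w(T).
\]
Add $w(T)$ to both sides and use $w(T)\le M$.
\end{proof}

We can now prove the guarantee.
Theorem~\ref{thm:main} follows by running the algorithm with $\eps/3$ in place of $\eps$.

\begin{theorem}
Algorithm~\ref{alg:main} returns a feasible set of value at least $(1/4-3\eps)\OPT$.
It runs in polynomial time and makes $O(n\log(1/\eps)/\eps^2)$ queries.
\end{theorem}

\begin{proof}
If $O=\varnothing$, the output is optimal.
Otherwise let $r$ be an element of $O$ of largest cost, and put $O'=O-r$ and $b=1-c(r)$.
Then $c(O')\le b<1$.
Choose the cap $\beta\in\mathcal B$ as follows:
\[
\beta\le b<(1+\eps)\beta\quad\text{if }b\ge\eps,\qquad\qquad \beta=1/2\quad\text{if }b<\eps.
\]
In both cases $c(O')\le2\beta$.
Also $O'\subseteq V_\beta$, since each $e\in O'$ has $c(e)\le c(r)\le1-\beta$ in the first case and $c(e)\le b<1/2$ in the second.

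Apply Observation~\ref{obs:twin} with $R=\{r\}$, and bound each $f(e\mid Z)$ by Lemma~\ref{lem:greedy}(2).
The weights contribute $w(O'\setminus X)+w(O'\setminus Y)=w(O'\cap Y)+w(O'\cap X)$, and the $\delta$-terms contribute at most $2\delta c(O')\le4\eps\Gamma$.
Therefore
\begin{equation}
\label{eq:main}
\OPT\le\Phi(X)+\Phi(Y)+4\eps\Gamma,\qquad\text{where }\Phi(Z)=f(Z+r)+w(O'\cap Z)+\tau_Z\,c(O'\setminus Z).
\end{equation}
We claim that $\Phi(Z)\le(2+3\eps)M$ for each $Z\in\{X,Y\}$. Write $T=O'\cap Z$.

\textbf{Case 1.} $b\ge\eps$.
Here $c(Z)+c(r)\le\beta+1-b\le1$, so $Z+r$ is a candidate.
Since $c(O'\setminus Z)\le(1+\eps)\beta-c(T)$, Lemma~\ref{lem:greedy}(1) gives
\[
\Phi(Z)\le M+\bigl[w(T)+\tau_Z(\beta-c(T))\bigr]+\eps\tau_Z\beta\le(2+\eps)M.
\]

\textbf{Case 2.} $b<\eps$.
Here $\tau_Z\le M/\beta=2M$ and $c(O'\setminus Z)<\eps$.
Since $c(T)+c(r)\le c(O)\le1$, Lemma~\ref{lem:trim} gives
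\[
\Phi(Z)\le(2+\eps)M+2\eps M.
\]

This proves the claim.
As $M$ and $\Gamma$ are at most $\OPT$, inequality~\eqref{eq:main} yields $\OPT\le4M+10\eps\,\OPT$, and so $M\ge(1/4-3\eps)\OPT$.

There are $O(\log(1/\eps)/\eps)$ caps.
Each uses $K=O(1/\eps)$ scans and one augmentation phase, and each of these makes $O(n)$ queries.
Computing $\Gamma$ takes $O(n)$ more.
The running time is polynomial by Lemma~\ref{lem:knap}.
\end{proof}

\section{Estimating the Optimal Value}
\label{sec:estimate}

The following one-pass procedure is a variant of those of Li et al.~\cite{LFKK22} and Pham et al.~\cite{PTHT23}, and the proof follows their approach.

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Start with $X=Y=\varnothing$.
For each $e\in V$ in turn, choose $Z\in\{X,Y\}$ maximizing $f(e\mid Z)$, and insert $e$ into $Z$ if
\[
f(e\mid Z)\ge c(e)\,\bigl(f(X)+f(Y)\bigr).
\]
This takes $O(n)$ queries, and the sum $f(X)+f(Y)$ never decreases.
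Let $F$ be its final value, and return $\Gamma=F/6$.

An element $e$ outside a final set $Z$ either went to the other set or was rejected, so $f(e\mid Z)\le w(e)+c(e)F$.
Observation~\ref{obs:twin} with $R=\varnothing$ gives
\[
\OPT\le F+w(O\cap X)+w(O\cap Y)+2F\le4F=24\Gamma.
\]

It remains to show that $F\le6\,\OPT$.
If $c(X\cup Y)\le1$, then $F\le2\,\OPT$.
Otherwise list $X\cup Y$ in order of insertion, and let $T$ be the shortest suffix with $c(T)>1$.
Let $u$ be its first element, and let $F_0$ be the value of $f(X)+f(Y)$ just before $u$ was inserted.
The insertion rule gives $w(T)\ge c(T)F_0\ge F_0$, so $F=F_0+w(T)\le2w(T)$.
Now $T$ splits into the three feasible sets $\{u\}$, $(T-u)\cap X$ and $(T-u)\cap Y$.
Each such set $A$ lies in some $Z\in\{X,Y\}$, so Observation~\ref{obs:weights} gives
\[
w(A)\le f(Z)-w(Z\setminus A)\le f(A)\le\OPT.
\]
Hence $F\le2w(T)\le6\,\OPT$.
\end{proof}

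\section{Conclusion}
\label{sec:conclusion}

Threshold twin greedy, followed by trimming and the addition of one element, is a deterministic linear-query $(1/4-\eps)$-approximation for non-monotone SMK.
Neither bicriteria approximation nor unconstrained submodular maximization is needed.

One run of the greedy phase takes only $O(n/\eps)$ queries, and the remaining factor comes from trying all caps.
We do not know whether a single run can achieve the same ratio.

\end{document}
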